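\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\quad \vrule height7.5pt width4.17pt depth0pt}
\newcommand{\Zd}{\mathbf{Z}^d}
\newcommand{\Rd}{\mathbf{R}^d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.  }}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Super-Brownian limits for parabolic stochastic PDE's on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1/2\le\gamma<1$, non-negative solutions of
\[
du_t(x)=\Delta u_t(x)dt+u_t(x)^\gamma dB_x(t),\qquad x\in\Zd,
\]
with finite initial support are known to die out in finite time. When
$\gamma>1/2$ the system has no branching property, and its moments satisfy no
closed equations. We show that in every dimension $d\ge2$ it nevertheless
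converges to super-Brownian motion under diffusive rescaling. The same holds for
a large class of sublinear noise coefficients. The interaction has nearest
neighbor range and fixed strength, and no duality is used.

We deduce the laws of Kolmogorov and Yaglom. If $Z_t$ is the total mass, then
$P(Z_t>0)\sim 2Z_0^2/\Var(Z_t)$. Given survival, the rescaled population
converges to a super-Brownian cluster. The proofs rest on a coupling of the
solution with smaller solutions, which shows that the branching property is
recovered at low density.
\end{abstract}

\section{Introduction}

Super-Brownian motion is believed to be the large-scale limit of a great many
critical spatial populations, whether or not their members interact. For
independent particles this is classical, and it rests on the branching
property; see \cite{per02}. For interacting systems, proofs have generally
needed a substitute for that property, such as a dual system of coalescing
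walks or a small parameter. In this article we prove an invariance principle
for a class of lattice systems with neither.

Let $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$ be the discrete Laplacian, and let
$\{B_x\}$ be independent Brownian motions. We study non-negative solutions of
\begin{equation}\label{system}
du_t(x)=\Delta u_t(x)dt+\sqrt{g(u_t(x))}\,dB_x(t),\qquad x\in\Zd,
\end{equation}
for which the total mass $Z_t=\sum_xu_t(x)$ is finite. If $g(u)=u$, this is
super-random walk. In general an individual at $x$ branches at rate
$g(u_t(x))/u_t(x)$, which depends on the rest of the population.

Mueller and Perkins \cite{mp00} asked which properties of superprocesses
survive this interaction. For $g(u)=u^{2\gamma}$, $1/2\le\gamma<1$, they proved
that solutions with finite initial support die out in finite time. Their proof
shows that mass gathers in clumps. It does not give the law of the extinction
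time, or describe a population that survives for long.

Scaling limits are known for related models. Cox, Durrett and Perkins
\cite{cdp00} proved that voter models converge to super-Brownian motion for
$d\ge2$, and Cox and Perkins \cite{cp05} treated perturbations of the voter
model. Survival probabilities and conditioned clusters for the voter model were
found in \cite{bg80} and \cite{bcl01}. The work closest to ours is that of Cox
and Klenke \cite{ck03}. They obtained super-Brownian limits for interacting
diffusions with long-range migration, and, with fixed migration in $d\ge3$, for
the Wright--Fisher coefficient, which has a moment dual. To our knowledge, no
such limit has been proved for fixed migration and a general coefficient, or
for the equation of \cite{mp00} with $\gamma>1/2$.

We assume the following throughout.
\begin{description}
\item[(H1)] $g:[0,\infty)\to[0,\infty)$ is locally Lipschitz, $g(0)=0$, and
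$g\not\equiv0$.
\item[(H2)] For some $\alpha\in[1,2)$, $u^{-\alpha}g(u)$ is non-increasing on
$(0,\infty)$.
\item[(H3)] Either $d\ge3$, or $d=2$ and $g(u)/u$ is monotone.
\end{description}
In every dimension $d\ge2$, these hold for $g(u)=u^{2\gamma}$ with
$1/2\le\gamma<1$, and for each $g$ in (H1) that is concave on its support. We
cannot allow $\alpha=2$, since solutions with $g(u)=u^2$ never die out.

The correct unit of mass at time $t$ is the variance produced by an
infinitesimal initial mass. Write $\one_y$ for the indicator of the site $y$,
and set
\begin{equation}\label{defV}
V(t)=\lim_{\eps\downarrow0}\eps^{-1}E_{\eps\one_0}(Z_t^2).
\end{equation}
We will see that this limit exists and is finite and positive for $t>0$. Let
$M_F$ be the space of finite measures on $\Rd$ with the weak topology, and
define
\[
X^T_t=\frac1{V(T)}\sum_{x\in\Zd}u_{Tt}(x)\,\delta_{x/\sqrt T}\in M_F.
\]
Let $\Delta_c$ be the Laplacian on $\Rd$, with semigroup $S_t$. By
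super-Brownian motion started at $\mu$ we mean the continuous $M_F$-valued
process, unique in law, such that for all $\phi\in C_b^3(\Rd)$,
\begin{equation}\label{mp}
\langle X_t,\phi\rangle-\langle\mu,\phi\rangle
-\int_0^t\langle X_s,\Delta_c\phi\rangle ds
\end{equation}
is a martingale starting at 0 with quadratic variation
$\int_0^t\langle X_s,\phi^2\rangle ds$.

\begin{theorem}\label{t1}
The function $V$ is regularly varying at infinity with index 1. Let the initial
state of (\ref{system}) depend on $T$ in any way such that $X^T_0\to\mu$ in
$M_F$ as $T\to\infty$. Then $X^T$ converges in law in $C([0,\infty),M_F)$ to
super-Brownian motion started at $\mu$.
\end{theorem}

Our second result describes extinction. Let $\mathbf N_0$ be the canonical
measure of super-Brownian motion started from the origin (Section II.7 of
\cite{per02}).

\begin{theorem}\label{t2}
(a) Fix a summable $u_0\not\equiv0$. As $T\to\infty$,
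\[
P(Z_T>0)\sim\frac{2Z_0}{V(T)}\qquad\hbox{and}\qquad \Var(Z_T)\sim Z_0V(T).
\]
The law of $X_1^T$ given $Z_T>0$ converges to
$\mathbf N_0(X_1\in\cdot\mid X_1\ne0)$. In particular, given $Z_T>0$,
$Z_T/V(T)$ converges in law to an exponential variable with mean $1/2$.

(b) In the setting of Theorem \ref{t1},
$P(Z_{tT}=0)\to\exp(-2\langle\mu,1\rangle/t)$ for all $t>0$.
\end{theorem}

Thus the large-scale effect of the interaction is contained in $V$. Our third
result gives its size. We write $E_\theta$ for expectation when $u_0$ is the
constant $\theta$. This solution is the increasing limit of solutions with
finite mass.

\begin{theorem}\label{t3}
(a) If $d\ge3$, then $V(t)\sim bt$ for some $b\in(0,\infty)$. There are
$C,\kappa>0$ such that for $0<\theta\le1$,
\[
\limsup_{t\to\infty}\left|\frac1t\int_0^tE_\theta\, g(u_s(0))ds-b\theta\right|
\le C\theta^{1+\kappa}.
\]
(b) If $d=2$ and $g(u)=u^{2\gamma}$, $1/2\le\gamma<1$, then for large $t$,
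$V(t)$ lies between two positive multiples of
$t(\log t)^{(2\gamma-1)/(2-2\gamma)}$.

(c) If $d=2$, $g(u)/u$ is non-increasing, and $\beta=\sup\{u:g(u)>0\}<\infty$,
then $V(t)\sim8\pi\beta t/\log t$.
\end{theorem}

When the solution started from $\theta$ converges to an equilibrium $\nu_\theta$
(see \cite{cg94}, \cite{shi92}), part (a) says that
$b=\lim_{\theta\downarrow0}\theta^{-1}\int g(u(0))\nu_\theta(du)$. In (c) the
constant does not depend on the shape or size of $g$. We have not identified a
constant in (b), although Theorems \ref{t1} and \ref{t2} are exact in that case
too. We do not treat $d=1$. There the power $u^\gamma$ is not expected to be
lost under scaling, and one is led to a continuum equation; see \cite{myt98},
and \cite{lxy26}, \cite{hky26} for recent work.

The main difficulty in Theorem \ref{t1} is that different families keep
meeting. Meetings are rare, but a long lineage takes part in many of them, and
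they could have a lasting effect on the shape of the clumps. Like \cite{mp00},
we break the solution into pieces, but we do so differently. Each of our pieces
$v$ is an exact solution of (\ref{system}) and satisfies $v\le u$. The pieces
add up to $u$ only after we take conditional expectations given $u$. With
$\eta=2/\alpha-1$, this coupling satisfies
\begin{equation}\label{key}
E\left[v_t(x)\left(u_t(x)^\eta-v_t(x)^\eta\right)\right]
\le Ev_t(x)\,\left(Eu_t(x)\right)^\eta,
\end{equation}
with no dependence on $t$. So if the mean density is small compared with the
height of a clump, a piece makes up almost all of $u$ wherever it is present.
It follows that $Eu_t(x)^2$ is almost linear in $u_0$, and this identifies the
limiting quadratic variation.

Several of the tools have a history. Interacting diffusions were compared with
independent families of infinitesimal initial mass by Hutzenthaler
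\cite{hut12}. We prove (\ref{key}) by finding a homogeneous superharmonic
function, in the manner of Burkholder \cite{bur84}. The integration by parts in
Lemma \ref{moments} is the classical device of Garsia and Neveu. The passage
from a scaling limit to the survival probability follows the plan of van der
Hofstad and Holmes \cite{hh13}.

The article is arranged as follows. Section 2 contains the coupling and the
inequalities which come from it. Theorem \ref{t1} is proved in Section 3, and
Theorems \ref{t2} and \ref{t3} in Section 4.

\section{Some Lemmas}

Let $P_t$ and $p_t(x)$ be the semigroup and transition function generated by
$\Delta$, and let $G(t)=\int_0^tp_{2s}(0)ds$. Recall that
$p_t(x)\le p_t(0)\le C(1+t)^{-d/2}$. If $d\ge3$ then $G$ is bounded, and if
$d=2$ then $G(t)\sim(8\pi)^{-1}\log t$. Hence $G$ is slowly varying, and
\begin{equation}\label{green}
G(t)\le C\log t,\qquad \frac{tp_t(0)}{G(t)}\le\frac C{\log t},\qquad t\ge2.
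\end{equation}
If $g(u)/u$ is non-increasing, we always take $\alpha=1$. Put
\[
\sigma=\sqrt g,\qquad \eta=\frac2\alpha-1\in(0,1],\qquad \kappa=\eta/2.
\]
Square brackets denote quadratic variation, and we set $0/0=0$. Unless we say
otherwise, $u_0$ is summable, and the constants $c,C$ do not depend on it.

We have $(\sigma(a)-\sigma(z))^2\le|g(a)-g(z)|$ and $g(u)\le C(u+u^2)$. So the
Yamada--Watanabe method gives pathwise uniqueness, strong existence and the
strong Markov property for (\ref{system}); see \cite{ss80} and Section 2 of
\cite{mp00}. Solutions driven by the same Brownian motions preserve the order
of their initial states. Since $d[Z]\le C(Z+Z^2)dt$, the total mass is a
martingale with all moments finite. For bounded $\phi\ge0$,
$Y_s=\langle u_s,P_{t-s}\phi\rangle$, $s\le t$, is a continuous non-negative
martingale with
\[
d[Y]_s=\sum_x(P_{t-s}\phi(x))^2g(u_s(x))ds.
\]
In particular,
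\begin{equation}\label{second}
Eu_t(x)^2=(P_tu_0(x))^2+\int_0^t\sum_yp_{t-s}(x-y)^2Eg(u_s(y))ds.
\end{equation}

We first record the form of the Yamada--Watanabe argument that we need.

\begin{lemma}\label{sign}
Suppose that $dD_t(x)=\Delta D_t(x)dt+dM_t(x)$, where the $M(x)$ are continuous
square integrable martingales. Assume that $D_0\le0$, that $E\sum_xD_t^+(x)$ is
locally bounded in $t$, and that
$\one(D_t(x)>0)d[M(x)]_t\le A_tD_t^+(x)dt$ for a process $A$ with locally
bounded paths. Then $D\le0$ a.s.
\end{lemma}

\pf The last hypothesis implies that $D(x)$ has no local time at 0 (Lemma
IX.3.3 of \cite{ry99}). Since $\one(D(x)>0)\Delta D(x)\le\Delta D^+(x)$,
Tanaka's formula gives $ED^+_t(x)\le\int_0^tE\Delta D_s^+(x)ds$. The right side
sums to 0 over $x$. \qed

\medskip
Here is our coupling.

\begin{lemma}\label{couple}
Let $u_0$ have finite support $F$, let $0<\eps\le\min_Fu_0$, and set
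$a_y=u_0(y)/\eps$. On some filtered probability space there are a solution $u$
started from $u_0$ and, for each $y\in F$, a solution $v^y$ started from
$\eps\one_y$, each with its own Brownian motions, such that:

(i) $v_t^y(x)\le u_t(x)$ for all $t,x$;

(ii) $d[v^y(x),u(x')]_t=\one(x=x')\,v_t^y(x)\,g(u_t(x))u_t(x)^{-1}dt$;

(iii) $\sum_ya_yE(v_t^y(x)\mid\mathcal B)=u_t(x)$, where $\mathcal B$ is
generated by the Brownian motions which drive $u$.
\end{lemma}

\pf For $a,z\ge0$ define
\[
\sigma_1(a,z)=\begin{cases}a\sigma(z)/z,&a<z,\\ \sigma(a),&a\ge z,\end{cases}
\qquad \sigma_2(a,z)=\left(g(a)-\sigma_1(a,z)^2\right)^{1/2}.
\]
By (H2), $\sigma(z)/z$ is non-increasing. So $0\le\sigma_1(a,z)\le\sigma(a)$,
and both functions are well defined and continuous. Consider (\ref{system})
together with
\[
dv^y(x)=\Delta v^y(x)dt+\sigma_1(v^y(x),u(x))dB_x
+\sigma_2(v^y(x),u(x))dW^y_x,\qquad y\in F,
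\]
where all the $B_x$ and $W_x^y$ are independent. The coefficients are
continuous, grow at most linearly, and vanish when $v^y(x)=0$. The usual
approximation by finite systems therefore gives a non-negative summable weak
solution. Since $\sigma_1^2+\sigma_2^2=g$, each $v^y$ solves (\ref{system})
with new Brownian motions.

Let $D=v^y-u$. On $\{D(x)>0\}$ we have
$d[D(x)]\le|g(v^y(x))-g(u(x))|dt$. Both solutions are bounded by their total
masses, and $g$ is locally Lipschitz. So Lemma \ref{sign} gives (i), and (ii)
follows.

For (iii), let $D=\sum_ya_yv^y-u$. Then $D_0=0$, $|D|\le Cu$ with $C$ depending
on the $a_y$, and
\[
dD(x)=\Delta D(x)dt+D(x)\frac{\sigma(u(x))}{u(x)}dB_x
+\hbox{(integrals against the $W_x^y$)}.
\]
Put $\bar D_t(x)=E(D_t(x)\mid\mathcal B)$. This is adapted to the filtration of
the $B_x$, and so is the strong solution $u$. Every square integrable
$\mathcal B$-measurable variable is a constant plus stochastic integrals against
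the $B_x$. Testing against such variables with It\^o's isometry shows that
\[
d\bar D(x)=\Delta\bar D(x)dt+\bar D(x)\frac{\sigma(u(x))}{u(x)}dB_x .
\]
Since $|\bar D|\le Cu$ and $g(u)/u\le C(1+Z)$, we have
$d[\bar D(x)]\le C(1+Z)|\bar D(x)|dt$. Lemma \ref{sign}, applied to
$\pm\bar D$, gives $\bar D=0$. \qed

\medskip
The next lemma contains (\ref{key}).

\begin{lemma}\label{pair}
In Lemma \ref{couple}, let $Y=\langle u_t,\phi\rangle$ and
$U=\langle v_t^y,\phi\rangle$, where $\phi\ge0$ is bounded. Then
$E[U(Y^\eta-U^\eta)]\le EU\,(EY)^\eta$.
\end{lemma}

\pf Let $\psi_s=P_{t-s}\phi$, $Y_s=\langle u_s,\psi_s\rangle$ and
$U_s=\langle v_s^y,\psi_s\rangle\le Y_s$. Write $r=v_s^y(x)/u_s(x)\in[0,1]$,
and $m(x)=\psi_s(x)^2g(u_s(x))$. By (H2), $g(v_s^y(x))\ge r^\alpha g(u_s(x))$.
With Lemma \ref{couple}(ii) this gives
\[
d[Y]_s=\sum_xm\,ds,\qquad d[U,Y]_s=\sum_xrm\,ds,\qquad
d[U]_s\ge\sum_xr^\alpha m\,ds.
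\]
Let $\Phi(a,z)=az^\eta-a^{1+\eta}$ and $R=U_s/Y_s$. While $U_s>0$, It\^o's
formula shows that the drift of $\Phi(U_s,Y_s)$ is at most
\[
\eta Y_s^{\eta-1}\sum_xm\left(r-\frac{1+\eta}2R^{\eta-1}r^\alpha
-\frac{1-\eta}2R\right).
\]
Recall that $\alpha(1+\eta)/2=1$ and $R\le1$. By the inequality of arithmetic
and geometric means,
\[
\frac{1+\eta}2R^{\eta-1}r^\alpha+\frac{1-\eta}2R
\ge R^{-\eta(1-\eta)/2}\,r\ge r.
\]
So the drift is non-positive. Once $U_s$ reaches 0 it stays there, and so does
$\Phi(U_s,Y_s)$. Since $\Phi(U_s,Y_s)\ge0$, localization and Fatou's lemma give
$E\Phi(U_t,Y_t)\le\Phi(U_0,Y_0)\le U_0Y_0^\eta$. \qed

\medskip
Apply Lemma \ref{couple} with $u_0=\eps'\one_y$, where $\eps'\ge\eps$. In the
notation just used, $EY^2=(\eps'/\eps)E(UY)\ge(\eps'/\eps)EU^2$. Hence
\[
N_t\phi(y)=\lim_{\eps\downarrow0}\eps^{-1}
E_{\eps\one_y}\langle u_t,\phi\rangle^2
\]
exists as a finite monotone limit. The following lemma is our substitute for
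the branching property.

\begin{lemma}\label{basic}
Let $\phi\ge0$ be bounded, $Y=\langle u_t,\phi\rangle$, $\theta=EY$, and
$\Sigma=\langle u_0,N_t\phi\rangle$. For all $K>0$,
\begin{gather}
\Sigma\le EY^2\le\Sigma+\eta^{-1}K^{1-\eta}\theta^{1+\eta}+E(Y^2;Y>K),
\label{b1}\\
EY^{1+\eta}\le\theta^{1+\eta}+\theta^{1-\eta}\Sigma^\eta.\label{b2}
\end{gather}
\end{lemma}

\pf By comparison and monotone convergence we may assume that $u_0$ has finite
support. Use Lemma \ref{couple}, with $U^y=\langle v_t^y,\phi\rangle\le Y$. For
measurable $f\ge0$,
\begin{equation}\label{linear}
E[Yf(Y)]=\sum_ya_yE[U^yf(Y)].
\end{equation}
In particular $\sum_ya_yEU^y=\theta$, so Lemma \ref{pair} gives
\begin{equation}\label{sumpair}
\sum_ya_yE[U^y(Y^\eta-(U^y)^\eta)]\le\theta^{1+\eta}.
\end{equation}
Let $\Sigma_\eps=\sum_ya_yE(U^y)^2$, which tends to $\Sigma$ as
$\eps\downarrow0$. By (\ref{linear}),
\[
EY^2-\Sigma_\eps=\sum_ya_yE[U^y(Y-U^y)]\ge0.
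\]
On $\{Y\le K\}$, concavity gives
$Y-U^y\le\eta^{-1}K^{1-\eta}(Y^\eta-(U^y)^\eta)$, and we use (\ref{sumpair}).
On $\{Y>K\}$ we bound $Y-U^y$ by $Y$ and use (\ref{linear}). This proves
(\ref{b1}). Next, by (\ref{linear}), (\ref{sumpair}) and H\"older's inequality,
\[
EY^{1+\eta}\le\theta^{1+\eta}+\sum_ya_yE(U^y)^{1+\eta}
\le\theta^{1+\eta}+\theta^{1-\eta}\Sigma_\eps^\eta .\qed
\]

Because (\ref{b2}) holds for every initial state, it controls all higher
moments.

\begin{lemma}\label{moments}
In the notation of Lemma \ref{basic}, suppose that $N_s\phi\le LP_s\phi$ for
all $s\le t$. Then for $q\ge2$,
\[
EY^q\le C_q(\theta^q+L^{q-1}\theta),\qquad
\Var(Y)\le C(L^\eta\theta^{2-\eta}+L\theta).
\]
\end{lemma}

\pf Let $Y_s=\langle u_s,P_{t-s}\phi\rangle$ and $Y_s^*=\sup_{r\le s}Y_r$. Let
$A_s$ be the compensator of the submartingale $Y_s^{1+\eta}$, so that
$dA=\frac12\eta(1+\eta)Y^{\eta-1}d[Y]$. By the Markov property and (\ref{b2}),
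$E(A_t-A_s\mid\mathcal F_s)\le L^\eta Y_s$. Put $k=q-1-\eta\ge0$. By It\^o's
formula and an integration by parts,
\begin{align*}
EY_t^q-\theta^q&\le C_qE\int_0^t(Y_s^*)^kdA_s
=C_qE\left[\theta^kA_t+\int_0^t(A_t-A_s)d(Y_s^*)^k\right]\\
&\le C_qL^\eta E\left[\theta^{k+1}+\int_0^tY_s\,d(Y_s^*)^k\right].
\end{align*}
If $k>0$, the last expectation is at most $E(Y_t^*)^{k+1}$, and Doob's
inequality applies. If $k=0$, it equals $\theta$. In both cases
\begin{equation}\label{rec}
EY^q\le\theta^q+C_qL^\eta EY^{q-\eta}.
\end{equation}
Now $C_qL^\eta y^{q-\eta}\le y^q/2+C_q'L^{q-1}y$ for $y\ge0$, which gives the
first bound. For the second, take $q=2$ in (\ref{rec}) and use
$EY^{2-\eta}\le\theta^\eta(EY^2)^{1-\eta}$. \qed

\medskip
We use two test functions. First, $N_t1$ is the constant $V(t)$ of
(\ref{defV}). It is non-decreasing in $t$ because $Z^2$ is a submartingale. So
Lemmas \ref{basic} and \ref{moments} give, for all $u_0$, $t>0$ and $q\ge2$,
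\begin{gather}
EZ_t^2\ge Z_0V(t),\qquad EZ_t^q\le C_q(Z_0^q+V(t)^{q-1}Z_0),\label{Zmom}\\
\Var(Z_t)\le C(V(t)^\eta Z_0^{2-\eta}+V(t)Z_0).\label{Zvar}
\end{gather}
Secondly, $N_t\one_x(y)=n_t(x-y)$, where
\[
n_t(x)=\lim_{\eps\downarrow0}\eps^{-1}E_{\eps\one_0}u_t(x)^2 .
\]
Let $H(t)=\sum_xn_t(x)$. One should think of $H(t)$ as the height of a typical
clump.

\begin{lemma}\label{VH}
(a) $V(t)\ge ct^{1/\eta}$ for $t\le1$.

(b) $n_t\ge n_s*p_{t-s}$ for $s\le t$. In particular, $H$ is non-decreasing.

(c) For $0<\delta<1$,
\[
G(\delta t)V((1-\delta)t)\le\int_0^tH(s)ds\le G(t)V(t).
\]
In particular, $H(1)>0$ and $G(t)V(t)\le2tH(2t)$.
\end{lemma}

\pf (a) Start from $z\one_0$, where $g(z)>0$. It\^o's formula and Fatou's lemma
give $\liminf_{t\downarrow0}t^{-1}(EZ_t^{1+\eta}-z^{1+\eta})>0$. By (\ref{b2}),
$EZ_t^{1+\eta}-z^{1+\eta}\le zV(t)^\eta$.

(b) By the Markov property at time $t-s$ and the lower bound in (\ref{b1}),
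$E_{\eps\one_0}u_t(x)^2\ge\eps\,n_s*p_{t-s}(x)$.

(c) Take $u_0=\eps\one_0$ in (\ref{second}), sum over $x$ and integrate in
time. Since $\Var(Z_t)=\int_0^t\sum_yEg(u_s(y))ds$, we get
\[
\int_0^t\sum_xEu_s(x)^2ds=\eps^2G(t)+\int_0^tp_{2s}(0)\Var(Z_{t-s})ds.
\]
Divide by $\eps$ and let $\eps\downarrow0$. Dominated convergence gives
$\int_0^tH(s)ds=\int_0^tp_{2s}(0)V(t-s)ds$. Now use that $V$ and $H$ are
non-decreasing. \qed

\section{Proof of Theorem \ref{t1}}

We begin with a pointwise bound on $n_t$. If $d=2$ and $g(u)/u$ is
non-decreasing, then $g(u)/u^2$ decreases strictly from $\infty$ to 0. In that
case define $M(t)$ by
\begin{equation}\label{defM}
g(M(t))=M(t)^2/(4G(t)).
\end{equation}

\begin{lemma}\label{point}
Let $t\ge2$ and $s\le t$.

(a) If $d\ge3$, then $H$ is bounded and $n_s\le CH(t)p_s$.

(b) If $d=2$ and $g(u)/u$ is non-decreasing, then $cM(t)\le H(t)\le M(t)$ and
$n_s\le CH(t)p_s$.

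(c) If $\alpha=1$, then $n_s\le CG(t)H(t)p_s$.
\end{lemma}

\pf Let $\mathcal Kf(s,x)=\int_0^s\sum_yp_{s-r}(x-y)^2f(r,y)dr$. For $s\le t$ we
have $\mathcal K1\le G(t)$ and
\[
\mathcal Kp(s,x)\le p_s(x)\int_0^sp_r(0)dr\le2G(t)p_s(x).
\]
Suppose that $g(u)\le au^2+a'u$ with $a\le1/(4G(t))$. The function
$f(s,x)=E_{\eps\one_0}u_s(x)^2$ is bounded for $s\le t$. By (\ref{second}),
$f\le\eps^2p+a'\eps\mathcal Kp+a\mathcal Kf$. Iteration gives
$f\le2(\eps^2+2a'G(t)\eps)p$, and so
\begin{equation}\label{nbound}
n_s\le4a'G(t)p_s,\qquad s\le t.
\end{equation}
If $d\ge3$, then $G$ is bounded and $g(u)/u^2\to0$ at infinity, so we may
choose $a,a'$ independently of $t$. If $\alpha=1$, we may take $a=0$ and $a'$
constant. Since $H(t)\ge H(1)>0$, this proves (a) and (c).

For (b), write $M=M(t)$, and take $a=g(M)/M^2$ and $a'=g(M)/M$. Then
(\ref{nbound}) gives $n_s\le Mp_s$, so $H(t)\le M$. It remains to show that
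$H(t)\ge cM$.

Choose a finite set $F$ with $\int_0^t\sum_{y\in F}p_s(y)^2ds\ge G(t)/2$. Let
$u_0$ be $M$ times the indicator of a box, so large that $P_su_0\ge M/2$ on $F$
for $s\le t$. For $y\in F$ we then have $E(u_s(y);u_s(y)>M/4)\ge M/4$. As
$g(u)/u$ is non-decreasing, (H2) gives
\[
Eg(u_s(y))\ge g(M/4)\ge g(M)/16 .
\]
Let $Y=u_t(0)$ and $\theta=EY\le M$. By (\ref{second}) and (\ref{defM}),
$\Var(Y)\ge cM^2$. Taylor's formula gives
\[
EY^{1+\eta}-\theta^{1+\eta}\ge cE[(Y-\theta)^2(Y\vee\theta)^{\eta-1}].
\]
Therefore, by the Cauchy--Schwarz inequality,
\[
\Var(Y)^2\le C\left(EY^{1+\eta}-\theta^{1+\eta}\right)E(Y\vee\theta)^{3-\eta}.
\]
The last factor is at most $CM^{3-\eta}$, by Lemma \ref{moments} with $L=M$.
Hence $EY^{1+\eta}-\theta^{1+\eta}\ge cM^{1+\eta}$. On the other hand,
(\ref{b2}) bounds this difference by $M^{1-\eta}(MH(t))^\eta$. \qed

\medskip
We can now show that the second moment is almost linear at densities well below
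$H(t)$.

\begin{lemma}\label{almost}
For all $u_0$, $x$ and $t\ge2$, with $\theta=P_tu_0(x)$,
\[
0\le Eu_t(x)^2-n_t*u_0(x)\le C\left(H(t)^{1-\kappa}\theta^{1+\kappa}
+\theta^2\right).
\]
\end{lemma}

\pf The lower bound is part of (\ref{b1}). If $\eta=1$, let $K\to\infty$ in
(\ref{b1}) to get the upper bound. Otherwise, by (H3), Lemma \ref{point}(a) or
(b) applies. So we may use Lemma \ref{moments} with $L=CH$, where $H=H(t)$. If
$\theta>H$, this gives $Eu_t(x)^2\le C\theta^2$. If $0<\theta\le H$, it gives
$Eu_t(x)^3\le CH^2\theta$. Take $K=H(H/\theta)^\kappa$ in (\ref{b1}). The two
error terms are at most
\[
\eta^{-1}H\theta(\theta/H)^{\eta-\kappa(1-\eta)}\qquad\hbox{and}\qquad
CH\theta(\theta/H)^\kappa .
\]
Since $\eta-\kappa(1-\eta)\ge\kappa$, the result follows. \qed

\medskip
The next lemma is the first place where we need $tp_t(0)/G(t)\to0$, which fails
for $d=1$.

\begin{lemma}\label{slow}
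The function $H$ is slowly varying. As $t\to\infty$,
\[
V(t)\sim\frac{tH(t)}{G(t)}\qquad\hbox{and}\qquad
\sum_x|n_t(x)-H(t)p_t(x)|=o(H(t)).
\]
\end{lemma}

\pf Start from $\eps\one_0$, and apply Lemma \ref{almost} to the state $u_t$.
Since $P_tu_t(x)\le p_t(0)Z_t$, summing over $x$ gives
\[
E\sum_xu_{2t}(x)^2\le\eps H(t)
+CH(t)^{1-\kappa}p_t(0)^\kappa EZ_t^{1+\kappa}+Cp_t(0)EZ_t^2 .
\]
By H\"older's inequality,
$\eps^{-1}EZ_t^{1+\kappa}\le(\eps^{-1}EZ_t^2)^\kappa$. Divide by $\eps$ and let
$\eps\downarrow0$ to get
\[
H(2t)\le H(t)+CH(t)^{1-\kappa}(p_t(0)V(t))^\kappa+Cp_t(0)V(t).
\]
Lemma \ref{VH}(c) and (\ref{green}) give $p_t(0)V(t)\le CH(2t)/\log t$. So for
large $t$,
\begin{equation}\label{double}
H(t)\le H(2t)\le\left(1+C(\log t)^{-\kappa}\right)H(t).
\end{equation}
Thus $H$ is slowly varying, and $\int_0^tH\sim tH(t)$. Letting $t\to\infty$ and
then $\delta\downarrow0$ in Lemma \ref{VH}(c) gives the asymptotics of $V$.

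Let $s=t/(\log t)^4$. Using (\ref{double}) $O(\log\log t)$ times shows that
$H(s)\sim H(t)$. By Lemma \ref{VH}(b),
\[
\|n_t-n_s*p_{t-s}\|_1=H(t)-H(s)=o(H(t)).
\]
The function $n_s-H(s)p_s$ has sum 0. In all cases Lemma \ref{point} bounds its
absolute value by $CG(t)H(t)p_s$. The standard estimate
$\|p_r(\cdot-z)-p_r\|_1\le C|z|/\sqrt r$ now gives
\[
\|(n_s-H(s)p_s)*p_{t-s}\|_1\le CG(t)H(t)\sqrt{s/t}\le CH(t)/\log t .
\]
Combining these bounds completes the proof. \qed

\medskip
In particular, $V$ is regularly varying with index 1. We now identify the mean
of the quadratic variation. The idea is to compute a space-time average of
$Eu_s(x)^2$ in two ways.

\begin{lemma}\label{qv}
Suppose that $X_0^T\to\mu$. For $t>0$ and bounded Lipschitz $\psi\ge0$,
\[
\frac1{V(T)^2}\int_0^{tT}\sum_x\psi(x/\sqrt T)\,Eg(u_s(x))ds\longrightarrow
\int_0^t\langle\mu,S_r\psi\rangle dr .
\]
\end{lemma}

\pf In this proof, constants may depend on the initial states and the test
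functions. Note that $Z_0\le CV(T)$. Let $\Gamma_T$ be the image of the measure
$V(T)^{-2}Eg(u_s(x))ds$ under the map $(s,x)\mapsto(s/T,x/\sqrt T)$. By
(\ref{Zvar}) and the regular variation of $V$, for each $r>0$,
\begin{equation}\label{early}
\limsup_{T\to\infty}\Gamma_T([0,r]\times\Rd)
=\limsup_{T\to\infty}\frac{\Var(Z_{rT})}{V(T)^2}\le C(r^\eta+r).
\end{equation}
Let $\chi(r,z)=\chi_1(r)\psi(z)$, where $\chi_1$ is Lipschitz with support in
$[\delta,K]\subset(0,\infty)$. Set
\[
I_T=\frac1{G(T)V(T)^2}\int_0^\infty\sum_x\chi(s/T,x/\sqrt T)\,Eu_s(x)^2ds .
\]

First substitute (\ref{second}). The term $(P_su_0)^2$ contributes at most
\[
\frac{CZ_0^2}{G(T)V(T)^2}\int_{\delta T}^{KT}p_{2s}(0)ds
\le C\,\frac{G(KT)-G(\delta T)}{G(T)}\to0.
\]
The other term contributes $\int\chi_T\,d\Gamma_T$, where for $r\ge0$,
\[
\chi_T(r,z)=\frac1{G(T)}\int_0^{KT}\sum_xp_s(x)^2
\chi\left(r+\frac sT,z+\frac x{\sqrt T}\right)ds .
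\]
This function vanishes for $r>K$. Using $p_s(x)^2\le p_s(0)p_s(x)$, we get
\[
\sup_{r\ge0,\,z}\left|\chi_T-\frac{G(KT)}{G(T)}\chi\right|
\le\frac C{G(T)}\int_0^{KT}p_s(0)\sqrt{s/T}\,ds .
\]
The right side tends to 0. Indeed, for $d=2$ the integral is bounded and
$G(T)\to\infty$, while for $d\ge3$ the integral tends to 0. By (\ref{early}),
we conclude that
\begin{equation}\label{way1}
I_T=\int\chi\,d\Gamma_T+o(1).
\end{equation}

Secondly, for $s\in[\delta T,KT]$, Lemma \ref{slow} and (\ref{green}) give
\[
P_su_0(x)\le p_s(0)Z_0\le CH(T)/\log T.
\]
So by Lemmas \ref{almost} and \ref{slow}, uniformly in such $s$,
\[
\sum_x\left|Eu_s(x)^2-H(T)P_su_0(x)\right|=o(H(T)V(T)).
\]
Since $TH(T)/(G(T)V(T))\to1$, it follows that
\begin{equation}\label{way2}
I_T=\int\chi_1(r)E\langle X_r^T,\psi\rangle dr+o(1)
\longrightarrow\int\chi_1(r)\langle\mu,S_r\psi\rangle dr,
\end{equation}
where the last step is the central limit theorem.

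Compare (\ref{way1}) with (\ref{way2}). Finally, approximate the indicator of
$[r,t]$ from above and below by functions $\chi_1$, and use (\ref{early}) to
let $r\downarrow0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t1}.  }
For $\phi\in C_b^3(\Rd)$, let
$\Delta_T\phi(z)=T\sum_{|e|=1}(\phi(z+e/\sqrt T)-\phi(z))$. This converges
uniformly to $\Delta_c\phi$. The process
\[
M_t^T=\langle X_t^T,\phi\rangle-\langle X_0^T,\phi\rangle
-\int_0^t\langle X_s^T,\Delta_T\phi\rangle ds
\]
is a continuous martingale with
\[
[M^T]_t=V(T)^{-2}\int_0^{tT}\sum_x\phi(x/\sqrt T)^2g(u_s(x))ds .
\]
Fix $K$. By (\ref{Zmom}) and Doob's inequality,
$\sup_{t\le K}\langle X_t^T,1\rangle$ is bounded in every $L^q$ as
$T\to\infty$. Hence so is $\sup_{t\le K}|M_t^T|$.

For a stopping time $\tau\le K$, the strong Markov property and (\ref{Zvar})
give
\[
E(M^T_{\tau+h}-M^T_\tau)^2\le
C\left(\frac{V(hT)}{V(T)}\right)^\eta+C\,\frac{V(hT)}{V(T)},
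\]
and the right side tends to $C(h^\eta+h)$. By Aldous' criterion, the continuous
processes $\langle X^T,\phi\rangle$ are tight. Next take $\phi_R$ with values
in $[0,1]$, equal to 0 for $|z|\le R$ and to 1 for $|z|\ge2R$, and with
$|\Delta_T\phi_R|\le CR^{-2}$. Then
\[
\langle X_t^T,\phi_R\rangle+CR^{-2}\int_0^t\langle X_s^T,1\rangle ds
\]
is a non-negative submartingale. Its mean at time $K$ is small when $R$ is
large, uniformly in large $T$. The maximal inequality gives compact
containment. By Theorem II.4.1 of \cite{per02}, $X^T$ is tight in
$C([0,\infty),M_F)$.

Let $X$ be a limit point. By uniform integrability, (\ref{mp}) is a martingale,
which we call $M$. Fix $s<t$. By the Markov property,
\[
E\left((M_t^T-M_s^T)^2-\int_s^t\langle X_r^T,\phi^2\rangle dr
\ \Big|\ \mathcal F_{sT}\right)=R_T(X_s^T)
\]
for a deterministic function $R_T$. Lemma \ref{qv} and the central limit
theorem show that $R_T(\mu_T)\to0$ whenever $\mu_T$ converges in $M_F$. Since
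$X_s^T$ is tight, $R_T(X_s^T)\to0$ in probability. The moment bounds make this
convergence hold in $L^1$. Multiplying by a bounded continuous function of the
path up to time $s$ and passing to the limit, we see that
$M_t^2-\int_0^t\langle X_r,\phi^2\rangle dr$ is a martingale. So $X$ is
super-Brownian motion started at $\mu$ (Theorem II.5.1 of \cite{per02}). \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}

Weak convergence does not distinguish a very small population from a dead one.
So we first show that small populations carry little of the expected mass. For
$u_0\not\equiv0$, let $\hat P$ be the law with density $Z_t/Z_0$ on
$\mathcal F_t$. It is a Doob transform of $P$, and so it is Markov.

\begin{lemma}\label{small}
There is a $\rho_0<1$ such that for all $u_0\not\equiv0$, $t>0$, $\eps>0$ and
integers $m\ge1$,
\[
\hat P(Z_t\le\eps V(t/m))\le\rho_0^m+2\eps .
\]
\end{lemma}

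\pf Let $s=t/m$. If $Z_0\le V(s)$, then (\ref{Zmom}) gives $\hat EZ_s\ge V(s)$
and $\hat EZ_s^2\le CV(s)^2$. By the Paley--Zygmund inequality,
$\hat P(Z_s\ge V(s)/2)\ge1-\rho_0$ for some constant $\rho_0<1$. Let $\tau$ be
the first of the times $0,s,2s,\dots$ at which $Z\ge V(s)/2$. The Markov
property gives $\hat P(\tau>t)\le\rho_0^m$. On $\{\tau\le t\}$,
\[
\hat P(Z_t\le\eps V(s)\mid\mathcal F_\tau)
=Z_\tau^{-1}E(Z_t;Z_t\le\eps V(s)\mid\mathcal F_\tau)\le2\eps .\qed
\]

\begin{lemma}\label{survive}
For all $u_0$ and $t\ge1$, $P(Z_t>0)\le CZ_0/V(t)$.
\end{lemma}

\pf Let $a=2\vee\eta^{-1}$. Regular variation and Lemma \ref{VH}(a) give
\begin{equation}\label{potter}
V(s)\ge c(s/t)^aV(t),\qquad 0<s\le t,\quad t\ge1.
\end{equation}
Fix $m$ and $\eps$ so that $\rho_0^m+2\eps\le\rho=2^{-a-1}$. For $\delta>0$,
let
\[
q_\delta(t)=\sup_{u_0\not\equiv0}P_{u_0}(Z_t>\delta)/Z_0\le1/\delta .
\]
The Markov property at time $t$ shows that
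\[
P(Z_{2t}>\delta)\le P(Z_t>\eps V(t/m))+q_\delta(t)E(Z_t;Z_t\le\eps V(t/m)).
\]
By Markov's inequality and Lemma \ref{small},
\[
q_\delta(2t)\le\frac1{\eps V(t/m)}+\rho\,q_\delta(t),\qquad t>0.
\]
Iterate this toward time 0, using that $q_\delta$ is bounded. For $t\ge1$,
(\ref{potter}) gives
\[
q_\delta(t)\le\sum_{j\ge0}\frac{\rho^j}{\eps V(2^{-j-1}t/m)}\le\frac C{V(t)} .
\]
The constant does not depend on $\delta$, so we may let $\delta\downarrow0$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.  }
For bounded continuous $\phi\ge0$, let $w_t$ solve
$\partial_tw=\Delta_cw-w^2/2$ with $w_0=\phi$. Recall from Sections II.5 and
II.7 of \cite{per02} that
\[
E_\mu e^{-\langle X_t,\phi\rangle}=e^{-\langle\mu,w_t\rangle},\qquad
\mathbf N_0(1-e^{-\langle X_t,\phi\rangle})=w_t(0).
\]
If $\phi$ is the constant $\lambda$, then $w_t=\lambda/(1+\lambda t/2)$. In
particular $\mathbf N_0(X_1\ne0)=2$.

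Fix $u_0\not\equiv0$. We first show that for $t>0$,
\begin{equation}\label{canon}
\frac{V(T)}{Z_0}E\left(1-e^{-\langle X_t^T,\phi\rangle}\right)
\longrightarrow w_t(0).
\end{equation}
Let $0<\delta<t$. By the Markov property, the left side equals
$\hat E\Psi_T(X_\delta^T)$, where
\[
\Psi_T(\mu)=\frac1{\langle\mu,1\rangle}
E\left(1-e^{-\langle X^T_{t-\delta},\phi\rangle}\ \Big|\ X_0^T=\mu\right)
\le\|\phi\|_\infty .
\]
By Theorem \ref{t1}, $\Psi_T$ converges to
\[
\Psi(\mu)=\frac{1-e^{-\langle\mu,w_{t-\delta}\rangle}}{\langle\mu,1\rangle},
\]
uniformly over possible initial states in any compact subset of
$M_F\setminus\{0\}$.

Under $\hat P$, the measures $X_\delta^T$ are tight in $M_F\setminus\{0\}$ as
$T\to\infty$. To see this, note that (\ref{Zmom}) gives
$\limsup_T\hat E\langle X_\delta^T,1\rangle\le C\delta$, while Lemma
\ref{small} keeps $\langle X_\delta^T,1\rangle$ away from 0. Moreover, for
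bounded continuous $f$,
\[
\hat E\,\frac{\langle X_\delta^T,f\rangle}{\langle X_\delta^T,1\rangle}
=\frac1{Z_0}\sum_xP_{\delta T}u_0(x)f(x/\sqrt T)\longrightarrow S_\delta f(0),
\]
which gives tightness in space. So we may replace $\Psi_T$ by $\Psi$. Using
$0\le y-(1-e^{-y})\le y^2/2$ and the last display with $f=w_{t-\delta}$, we
find that
\[
\limsup_{T\to\infty}\left|\hat E\Psi_T(X_\delta^T)
-S_\delta w_{t-\delta}(0)\right|\le C\delta\|\phi\|_\infty^2 .
\]
Also $0\le S_\delta w_{t-\delta}-w_t\le\delta\|\phi\|_\infty^2/2$. Letting
$\delta\downarrow0$ proves (\ref{canon}).

Next, by Lemma \ref{survive} and the Markov property, for large $T$,
\[
P(Z_{tT}>0)\le E\left(1\wedge A\langle X^T_{t-\delta},1\rangle\right),
\]
where $A$ depends on $\delta$ but not on $T$ or $u_0$. By concavity,
$1\wedge Ay\le(1-e^{-\lambda y})/(1-e^{-\lambda/A})$. So for every $\lambda>0$,
\begin{equation}\label{sandwich}
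E\left(1-e^{-\lambda\langle X_t^T,1\rangle}\right)\le P(Z_{tT}>0)\le
\frac{E\left(1-e^{-\lambda\langle X^T_{t-\delta},1\rangle}\right)}
{1-e^{-\lambda/A}} .
\end{equation}
Let $T\to\infty$, then $\lambda\to\infty$, and then $\delta\downarrow0$. In the
setting of Theorem \ref{t1} this gives (b). For fixed $u_0$, take $t=1$,
multiply (\ref{sandwich}) by $V(T)/Z_0$ and use (\ref{canon}). This gives
$P(Z_T>0)\sim2Z_0/V(T)$.

It follows from (\ref{canon}) that
\[
E\left(e^{-\langle X_1^T,\phi\rangle}\ \Big|\ Z_T>0\right)\longrightarrow
1-\frac{w_1(0)}2
=\mathbf N_0\left(e^{-\langle X_1,\phi\rangle}\ \Big|\ X_1\ne0\right).
\]
This proves the convergence of the conditional laws. For $\phi=\lambda$ the
limit is $1/(1+\lambda/2)$, which is the Laplace transform of the exponential
law with mean $1/2$. Finally, (\ref{Zmom}) shows that the conditional third
moment of $Z_T/V(T)$ is bounded. So its conditional second moment tends to
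$1/2$, and $\Var(Z_T)\sim Z_0V(T)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.  }
(a) By Lemmas \ref{VH} and \ref{point}(a), $H(t)$ increases to a limit
$H(\infty)\in(0,\infty)$. Lemma \ref{slow} gives $V(t)\sim bt$ with
$b=H(\infty)/G(\infty)$. Apply Lemma \ref{almost} and (\ref{second}) to
$\theta$ times the indicator of a box, and let the box increase to $\Zd$. For
$t\ge2$ and $\theta\le1$ we get
\begin{gather*}
|E_\theta u_t(0)^2-H(t)\theta|\le C\theta^{1+\kappa},\\
E_\theta u_t(0)^2=\theta^2+\int_0^tp_{2s}(0)E_\theta\,g(u_{t-s}(0))ds .
\end{gather*}
Since $g(u)\le C(u+u^2)$, the function $E_\theta\,g(u_t(0))$ is bounded in $t$.
Averaging both lines over time and using $\int_0^\infty p_{2s}(0)ds=G(\infty)$
gives the result.

(b) Here (\ref{defM}) gives $M(t)=(4G(t))^{1/(2-2\gamma)}$. Apply Lemmas
\ref{point}(b) and \ref{slow}.

(c) Lemma \ref{sign}, applied to $u-\beta$, shows that a solution which starts
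below $\beta$ stays below $\beta$. So $H\le\beta$, and $V(t)=O(t/\log t)$ by
Lemma \ref{slow}. Let $0<\delta<\beta$. As $g(u)/u$ is bounded below on
$(0,\beta-\delta]$, we have
\[
\beta u-u^2\le\delta u+C_\delta g(u),\qquad 0\le u\le\beta .
\]
Apply this to $u_s(x)$ with $u_0=\eps\one_0$. Sum over $x$, integrate over
$s\le t$, and take expectations. Dividing by $\eps$ and letting
$\eps\downarrow0$ gives
\[
\beta t-\int_0^tH(s)ds\le\delta t+C_\delta V(t).
\]
Hence $H(t)\to\beta$. Lemma \ref{slow} now gives
$V(t)\sim\beta t/G(t)\sim8\pi\beta t/\log t$. \qed

\end{document}
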